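\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\def\CA{\mathcal{A}}
\def\CU{\mathcal{U}}
\def\kk{\Bbbk}
\def\ZZ{\mathbb{Z}}
\def\FF{\mathbb{F}}
\def\MM{\mathcal{M}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Char}{char}
\DeclareMathOperator{\coker}{coker}

\title{Deep Points of Cluster Algebras of Finite Mutation Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the \textbf{deep points} of every cluster algebra of finite mutation type, with arbitrary frozen variables and over an arbitrary field. When the characteristic does not divide the symmetrizer, they are exactly the points with non-trivial stabilizer under cluster dilations. We also describe the deep locus of every marked surface explicitly, including the closed surfaces.
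\end{abstract}

\maketitle

\section{Introduction}

\subsection{Cluster varieties and deep points}

Let $\CA$ be a skew-symmetrizable cluster algebra over $\ZZ$, with its frozen variables inverted. For a field $\kk$, write $V(\CA,\kk)$ for the set of ring homomorphisms $p:\CA\to\kk$, with the Zariski topology. A point $p$ is \textbf{deep} if it kills a variable in every cluster, so that no cluster torus contains it.

Beyer and Muller \cite{BM} found the deep points in type $A$, in rank 2, for the Markov quiver, and for unpunctured marked surfaces. Their main theorem concerns a connected unpunctured surface with genus $g$, $b$ boundary components and $m$ marked points. Its deep locus is empty for odd $m$, and is a disjoint union of $2^{2g+b-1}$ tori of dimension $2g+b+m-2$ for even $m$.

All four families have \textbf{finite mutation type}: the square exchange matrix $B$ has a finite mutation class. (We put no condition on the frozen rows.) This paper treats that entire class.

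\subsection{Deep points and stabilizers}

The algebra $\CA$ is graded by $\Gamma:=\coker(B)$. The initial mutable variables have the standard generators as degrees, and the frozen variables have degree $0$. Every cluster variable is homogeneous, and the degrees in any cluster generate $\Gamma$ (see \cite[Lemma 2.3]{GSV}). For a point $p$, put
\[ \Gamma_p:=\Gamma/\langle \deg x \mid x \text{ is a cluster variable with } p(x)\neq0\rangle. \]
Then $\Hom(\Gamma_p,\mathbb{G}_m)$ is the stabilizer of $p$ in the group scheme of \emph{cluster dilations}, the automorphisms which rescale every cluster variable. If $\Gamma_p\neq0$, then $p$ is deep. Following \cite{CGSS}, a deep point with $\Gamma_p=0$ is called \textbf{mysterious}.

\subsection{Summary of results}

Let $d_i$ be positive integers with $d_ib_{ij}=-d_jb_{ji}$.

\begin{thm}\label{thm: mysterious}
Let $\CA$ be a cluster algebra of finite mutation type, and let $\kk$ be a field in which every $d_i$ is non-zero. Then $p\in V(\CA,\kk)$ is deep if and only if $\Gamma_p\neq0$.
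\end{thm}

This covers all fields when $B$ is skew-symmetric, and all of finite mutation type in characteristic $0$. Local acyclicity is not assumed. Neither hypothesis can be dropped: there are mysterious points for acyclic quivers on three vertices \cite{NS}, and in type $B_2$ in characteristic $2$ (Example \ref{ex: B2}). Theorem \ref{thm: mysterious} follows from Theorem \ref{thm: main}, which gives a necessary and sufficient condition for deepness over \emph{every} field.

Theorem \ref{thm: surfaces} then extends the main theorem of \cite{BM} to every marked surface. For a closed surface of genus $g$ with $q$ punctures and $\kk=\mathbb{C}$, the deep locus consists of the following.
\begin{itemize}
\item If $q=1$: $2(4^g-1)$ tori of dimension $2g-1$.
\item If $q\geq2$: one locus of codimension $3$ for each puncture, $4^q(4^g-1)$ tori of dimension $2g+q-2$ and, if $q$ is even, $2^q(2^{q-1}-1)$ tori of dimension $2g+q-1$.
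\item A point killing every cluster variable, which exists unless $g=0$ and $q$ is odd.
\end{itemize}

\subsection{Related work}

Castronovo, Gorsky, Simental and Speyer \cite{CGSS} conjectured that locally acyclic skew-symmetric cluster algebras have no mysterious complex points. They proved this for types $ADE$, among others, and also checked the Markov cluster algebra. Neville and Simental \cite{NS} proved the conjecture for trees and disproved it in general. Tyler \cite{Tyl} proved it for all finite types and for locally acyclic surface types, and also treats rank 2. Theorem \ref{thm: mysterious} adds the remaining surfaces, the orbifolds, and the remaining exceptional types.

Beyer \cite{Bey} described the deep loci of punctured discs and of punctured surfaces with at least two boundary marked points. Theorem \ref{thm: surfaces} is due to him in those cases. It is new for closed surfaces other than the once-punctured torus, and for punctured surfaces of positive genus with one boundary marked point. Allegretti and Bridgeland \cite{AB} prove an analogous statement about which framed $PGL_2$-local systems admit cluster coordinates.

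Several of our tools are borrowed. The charts of Lemma \ref{lemma: chart} and the induction on sources and sinks come from Muller \cite{Mul13,Mul14}. Sorting points by an independent set of zeros comes from Lam and Speyer \cite{LS}, and was applied to deep points in \cite{NS}. Lemma \ref{lemma: pivot} is a form of the rank 2 calculation in \cite{BM}, and of the two-step mutation used for trees in \cite{NS}. The loci $E_v$ of Section \ref{section: surfaces} appear in \cite{Bey,Tyl}.

\section{Split seeds in general cluster varieties}

Fix a seed with mutable index set $I$ and exchange matrix $B=(b_{ij})_{i,j\in I}$, and let $n=|I|$. The exchange relations are
\[ x_jx_j'=P_j:=\prod_i x_i^{[b_{ij}]_+}+\prod_i x_i^{[-b_{ij}]_+}, \]
where the products include the frozen indices. The \textbf{diagram} of $B$ has an arrow $i\to j$ of \textbf{weight} $|b_{ij}b_{ji}|$ whenever $i,j\in I$ and $b_{ij}>0$. Graph-theoretic words refer to this diagram. We write $B_{Z,J}$ for the submatrix with rows $Z$ and columns $J$, and $B_Z:=B_{Z,I}$. The upper cluster algebra is $\CU$.

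For $Y\subset I$, let $\CA_Y$ be obtained by freezing $I\smallsetminus Y$. By the Laurent phenomenon,
\begin{equation}\label{eq: freeze}
\CA_Y\subseteq \CA[x_j^{-1}\mid j\notin Y]\subseteq \CU_Y.
\end{equation}
So a point of $\CA$ which is non-zero on these $x_j$ defines a point of $\CA_Y$. A point of $\CA$ also restricts to the cluster algebra of each connected component of $B$.

\subsection{Split seeds}

\begin{defn}
The \textbf{zero set} of $p\in V(\CA,\kk)$ in a seed is $Z:=\{i\in I\mid p(x_i)=0\}$. The seed is \textbf{split} for $p$ if $Z$ is independent, that is, $B_{Z,Z}=0$. A split seed is \textbf{reduced} if $p(x_i')=0$ for all $i\in Z$.
\end{defn}

In a split seed, mutation at $i\in Z$ negates row and column $i$, and does not change the rows, columns or binomials indexed by $Z\smallsetminus\{i\}$. Hence a point with a split seed has a reduced one.

\begin{lemma}\label{lemma: chart}
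Let $Z$ be an independent set in a seed, and let $L$ be the ring of Laurent polynomials in the $x_j$ with $j\notin Z$, frozen or not. Then $R:=\CA[x_j^{-1}\mid j\notin Z]$ contains $\CU$, and
\[ R\simeq L[x_i,x_i'\mid i\in Z]/\langle x_ix_i'-P_i\rangle. \]
It is free over $L$ on the monomials $\prod_{i\in Z} x_i^{[a_i]_+}(x_i')^{[-a_i]_+}$, for $a\in\ZZ^Z$.
\end{lemma}

\begin{proof}
We have $P_i\in L$ for $i\in Z$. The listed monomials span the ring on the right, and their images in the ambient field are independent over $L$. So that ring is a subring of $R$. Write $f\in\CU$ as $\sum_{a\in\ZZ^Z} f_ax^a$ with $f_a\in L$. For a fixed $a$, expand $f$ in the seed obtained by mutating at all $i$ with $a_i<0$. This shows that $\prod_i P_i^{[-a_i]_+}$ divides $f_a$ in $L$. So the subring contains $\CU$, and therefore equals $R$.
\end{proof}

\begin{coro}\label{coro: AU}
If every point of $\CA$ over every field has a split seed, then $\CA=\CU$.
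\end{coro}

\begin{proof}
The products $\prod_{j\notin Z}x_j$, over all seeds and independent sets, lie in no common maximal ideal. Each element of $\CU$ lies in the localization of $\CA$ at each of them.
\end{proof}

We will use the following consequence of Lemma \ref{lemma: chart} several times.
\begin{itemize}
\item[$(*)$] Suppose $R$ is graded, with $L$ in degree $0$ and the $x_i,x_i'$ homogeneous. Then each homogeneous element of non-zero degree lies in the ideal $\langle x_i,x_i'\mid i\in Z\rangle$.
\end{itemize}

\subsection{A vanishing lemma}

Let $B^\kk$ be the matrix over $\kk$ whose $(i,j)$ entry is $b_{ij}$ if $b_{ji}\neq0$ in $\kk$, and $0$ otherwise.

\begin{defn}
An independent set $Z$ is \textbf{unimodular} (over $\kk$) if
\begin{enumerate}
\item[(U1)] the columns of $B_Z$ generate $\ZZ^Z$, and
\item[(U2)] the rows of $B^\kk_Z$ are linearly independent over $\kk$.
\end{enumerate}
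\end{defn}

The empty set is unimodular, and so is any subset of a unimodular set. If every $d_i$ is non-zero in $\kk$, then $B^\kk$ is the reduction of $B$, and (U1) implies (U2).

In characteristic $\ell>0$, let $\nu_i$ be the $\ell$-adic valuation of $d_i$. Then $\ell^{\nu_j-\nu_i}$ divides $b_{ij}$ whenever $\nu_j>\nu_i$. So, grouping the indices by $\nu_i$, the matrix $B \bmod \ell$ is block triangular, and $B^\kk$ is its block diagonal part.

\begin{lemma}\label{lemma: obstruction}
Let $Z$ be the zero set of $p$ in a reduced split seed.
\begin{enumerate}
\item $\Gamma_p\simeq\coker(B_Z)$.
\item If $B$ has no zero column and $Z$ is not unimodular, then $p$ is deep.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The group $\coker(B_Z)=\Gamma/\langle\deg x_j\mid j\notin Z\rangle$ surjects onto $\Gamma_p$. By $(*)$, every cluster variable not killed by $p$ has degree $0$ in this group. So the surjection is an isomorphism.

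(2) By (1), we may assume that (U1) holds and (U2) fails, so $\Char\kk=\ell>0$. There is then an integer $s$ and a non-zero vector $w\in\FF_\ell^Z$, supported where $\nu_i=s$, such that $\sum_i w_ib_{ij}=0$ whenever $\nu_j=s$. Put $e_i:=[s-\nu_i]_+$ for mutable $i$ and $e_i:=0$ for frozen $i$, and define
\[ \widehat b_{ij}:=\ell^{e_j-e_i}b_{ij}. \]
These are integers, because $e_i-e_j\leq[\nu_j-\nu_i]_+$ for $i,j\in I$. They form an extended exchange matrix with symmetrizer $d_i\ell^{2e_i}$. The rescaling commutes with mutation, so the labeled seeds of the resulting cluster algebra $\widehat\CA$ correspond to those of $\CA$.

If $\nu_i=s\neq\nu_j$, then $\ell$ divides $\widehat b_{ij}$. Hence $\sum_iw_i\widehat b_{ij}=0$ for all $j$. So $w$ defines a non-trivial $\FF_\ell$-grading of $\widehat\CA$, and every cluster of $\widehat\CA$ contains a variable of non-zero degree.

Let $\varphi:\ZZ[\widehat x^{\pm1}]\to\FF_\ell[x^{\pm1}]$ send $\widehat x_i$ to $x_i^{\ell^{e_i}}$. Then $\varphi(\widehat P_j)=P_j^{\ell^{e_j}}$. No exchange matrix in the mutation class has a zero column, so every cluster of $\CA$ remains algebraically independent modulo $\ell$. By induction along mutations, $\varphi$ sends every cluster variable $\widehat y$ to a power of the corresponding cluster variable $y$ of $\CA$.

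By Lemma \ref{lemma: chart}, $R/\ell R$ embeds in $\FF_\ell[x^{\pm1}]$, and $\varphi$ maps the ring $\widehat R$ into it. If $\widehat y$ has non-zero degree, then $(*)$ for $\widehat R$ shows that a power of $y$ lies in the ideal $\langle x_i,x_i'\mid i\in Z\rangle$ of $R/\ell R$. So $p(y)=0$, and $p$ is deep.
\end{proof}

\subsection{Non-vanishing lemmas}

Call $j\in I$ a \textbf{pivot} for an independent set $Z$ if $j$ has exactly one neighbor $i$ in $Z$, $b_{ij}=\pm1$, and $b_{ji}\neq0$ in $\kk$.

\begin{lemma}\label{lemma: pivot}
Suppose the zero set $Z$ of $p$ in a split seed has a pivot $j$, with neighbor $i\in Z$. Then $p$ has a split seed with zero set $Z\smallsetminus\{i\}$, in which the rows and columns indexed by $Z\smallsetminus\{i\}$ are unchanged.
\end{lemma}

\begin{proof}
Neither $i$ nor $j$ is adjacent to $Z\smallsetminus\{i\}$, so mutations at $i$ and $j$ preserve those rows and columns. If $p(x_i')\neq0$, mutate at $i$. Otherwise, let $N=|b_{ji}|$ and write
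\[ x_ix_i'=\alpha x_j^N+\beta,\qquad x_jx_j'=\gamma x_i+\delta, \]
where $\alpha,\beta,\gamma,\delta$ are monomials in variables not killed by $p$. Then $p(x_j')\neq0$. Mutating at $j$ and then at $i$ gives a variable $x_i''$ with
\[ x_ix_i''=u\,(\alpha\delta^N+\beta (x_j')^N), \]
where $u$ is a Laurent monomial in those same variables. Multiplying by $x_j^N$ and canceling $x_i$,
\[ x_j^Nx_i''\equiv u\,(\delta^Nx_i'+N\beta\gamma\delta^{N-1}) \pmod{x_iR}. \]
Since $p(x_i')=0$ and $N\neq0$ in $\kk$, we get $p(x_i'')\neq0$.
\end{proof}

\begin{lemma}\label{lemma: slide}
Let $Z$ be the zero set of $p$ in a split seed. Suppose that $j$ is adjacent to $Z$, and that all arrows between $j$ and $Z$ point the same way. Then mutation at $j$ gives a split seed with zero set $Z$, and changes $B_Z$ by invertible integral column operations.
\end{lemma}

\begin{proof}
Exactly one monomial of $P_j$ is killed, so $p(x_j')\neq0$. Mutation negates column $j$ of $B_Z$ and adds multiples of it to the other columns outside $Z$.
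\end{proof}

\section{Cluster algebras of finite mutation type}

\subsection{The classification}\label{section: classification}

By \cite{FeST1,FeST2,FeST3}, a connected mutation-finite matrix with $n\geq3$ has all weights at most $4$. It either comes from a triangulated orbifold (possibly a surface) or has one of eighteen exceptional types. Principal submatrices of mutation-finite matrices are mutation-finite. We also use the following result \cite[Theorem 3.5]{Sev}.
\begin{itemize}
\item[(S)] A connected acyclic mutation-finite diagram with at least three vertices is a Dynkin or extended Dynkin diagram.
\end{itemize}
In such a diagram the weights at each vertex sum to at most $4$, and if there is an unoriented cycle then all weights are $1$.

\subsubsection*{Orbifolds}
An orbifold is a marked surface with some additional interior \emph{orbifold points}, each of one of two kinds. We call it \emph{closed} if its boundary is empty. Its mutation class consists of the following matrices \cite{FST,FeST3}.

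Cut the orbifold along arcs into \textbf{triangles}, each having three distinct sides, and monogons, each containing one puncture or one orbifold point. Call the loop around such a monogon a \textbf{lobe}. Each side of a triangle is one of the following.
\begin{itemize}
\item A boundary arc. It carries no index.
\item An \emph{ordinary} arc, lying in two triangles. It carries one index.
\item A lobe around a puncture. It carries two indices, called \emph{twins}, which stand for the two tagged arcs inside it.
\item A lobe around an orbifold point. It carries one \emph{pending} index.
\end{itemize}
Let $s_i$ be the side carrying $i$. Let $\varepsilon(s,t)$ be the number of triangles in which $t$ follows $s$ clockwise, minus the number in which $s$ follows $t$. Then
\[ b_{ij}=r_i\,c_j\,\varepsilon(s_i,s_j), \]
where $(r_i,c_i)$ is $(2,1)$ or $(1,2)$ for a pending index, according to its kind, and $(1,1)$ otherwise.

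\begin{lemma}\label{lemma: orbifold}
Let $B$ come from a connected orbifold.
\begin{enumerate}
\item Deleting an index gives the matrix of an orbifold with no closed component.
\item If the orbifold is closed, then $\det B=0$.
\item Let $Z$ be independent. Then one of the following holds.
\begin{enumerate}
\item $Z$ contains two arcs which are the only arcs at some puncture. Their rows agree up to sign.
\item The sides of each triangle carry at most one index of $Z$ in total. In this case $\sum_{i\in Z}|b_{ij}|/r_i\leq2$ for every $j$.
\end{enumerate}
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For an ordinary arc, cut along it. For a pending index, remove the monogon. For a twin, cut the monogon open into a triangle with two boundary sides.

(2) Choose $\omega_i>0$ so that $\sum_{s_i=s}\omega_ir_i=1$ for every side $s$. Then $\sum_i\omega_ib_{ij}=c_j\sum_s\varepsilon(s,s_j)=0$.

(3) Suppose one triangle carries two indices of $Z$ which are not twins. Their sides have $\varepsilon=0$, so they occur in the opposite order in a second triangle. The two triangles then form a once-punctured digon, and (a) holds. Twins satisfy (a) as well. In case (b), the sum is at most $c_j$ times the number of triangles containing $s_j$.
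\end{proof}

\subsubsection*{Exceptional types}
Nine exceptional types are represented by trees: $E_6,E_7,E_8$, $\widetilde E_6,\widetilde E_7,\widetilde E_8$, $F_4$, $\widetilde F_4$ and $\widetilde G_2$.

Seven are represented by diagrams of the following shape (see also \cite{KG}). There are vertices $u,u'$ with $b_{uu'}=2=-b_{u'u}$, and there are disjoint paths with $\lambda_1,\lambda_2,\dots$ vertices and edges of weight $1$. The first vertex $a_t$ of the $t$-th path has arrows $u'\to a_t\to u$, both of weight $w_t$.
\[
\begin{array}{c|ccccccc}
 & E_6^{(1,1)} & E_7^{(1,1)} & E_8^{(1,1)} & F_4^{(*,*)} & F_4^{(*,+)} & G_2^{(*,+)} & G_2^{(*,*)}\\ \hline
\lambda & (2,2,2)&(1,3,3)&(1,2,5)&(2,2)&(3,1)&(2)&(1,1)\\
w&(1,1,1)&(1,1,1)&(1,1,1)&(2,1)&(2,1)&(3)&(3,1)
\end{array}
\]

The quiver $X_7$ consists of three oriented triangles $z\to a_t\rightrightarrows a_t'\to z$ sharing the vertex $z$. Deleting any vertex other than $z$ gives type $X_6$.

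In the three $G$-types we may take all $d_i\in\{1,3\}$, and in the other exceptional types all $d_i\in\{1,2\}$. The determinant is a mutation invariant, and deleting a leaf together with its neighbor divides it by the weight of their edge. This gives
\begin{equation}\label{eq: dets}
\det B=\begin{cases}
1 & \text{in types } E_6,\ E_8,\ F_4,\\
4 & \text{in types } E_6^{(1,1)},\ F_4^{(*,*)},\ G_2^{(*,+)},\\
16 & \text{in type } X_6,\\
0 & \text{in the other exceptional types.}
\end{cases}
\end{equation}

\subsection{Existence of split seeds}

Call $B$ \textbf{splittable} if, for every choice of frozen rows and every field, every point has a split seed. This depends only on the mutation class. It holds for $B$ if it holds for each connected component. Write $B\smallsetminus j$ for $B$ with the index $j$ deleted.

\begin{lemma}\label{lemma: recursion}
\begin{enumerate}
\item An acyclic seed is split for every point.
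\item Let $k$ be a source or a sink with a neighbor $j$. If $B\smallsetminus k$ and $B\smallsetminus j$ are splittable, then so is $B$.
\item Suppose $B'\smallsetminus j$ is splittable for every $B'$ in the mutation class and every $j$. Then each point has a split seed or kills every mutable cluster variable.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Otherwise the subdiagram on the zero set has a non-isolated source $k$. Then $p$ kills exactly one monomial of $P_k$, although $p(x_kx_k')=0$.

For (2) and (3), note that if $p(x_j)\neq0$ and $B\smallsetminus j$ is splittable, then freezing $j$ produces a split seed for $p$. In (2), one monomial of $P_k$ is frozen and the other is divisible by $x_j$, so $p$ cannot kill both $x_k$ and $x_j$.
\end{proof}

\begin{prop}\label{prop: splitorbifold}
The matrix of an orbifold with no closed component is splittable.
\end{prop}

\begin{proof}
We may assume the orbifold is connected and $n\geq1$, and we induct on $n$. By Lemma \ref{lemma: orbifold}(1), deleting any index in any seed gives a splittable matrix. So it suffices to find a seed with a source or sink, possibly isolated.

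If there is a puncture or an orbifold point, choose a triangle having a lobe and a boundary arc as sides. An index on that lobe is a source or sink. If there is neither, but there are at least two boundary arcs, choose a quadrilateral with two boundary arcs as opposite sides. Its diagonal is a source or sink.

What remains is an unpunctured surface $\Sigma$ with one marked point. Its cluster algebra $\CA(\Sigma)$ with boundary coefficients has no deep points over any field, by the main theorem of \cite{BM} (this case rests on \cite{CLS}). We transfer this to a cluster algebra $\CA$ with an arbitrary matrix $C$ of frozen rows and frozen variables $y_f$.

By \cite[Theorem 14.3]{FST}, $\det B\neq0$, so $C=MB$ for a rational matrix $M$. Let $\CA_0$ be the coefficient-free cluster algebra with initial variables $x_i\prod_f y_f^{M_{fi}}$. By the separation formula \cite[Corollary 6.3]{FZ4}, corresponding cluster variables of $\CA_0$ and $\CA$ differ by a monomial in rational powers of the $y_f$. A point $p$ of $\CA$ extends over $\overline\kk$ to the integral extension obtained by adjoining roots of the $y_f$. It therefore gives a point of $\CA_0$ killing the corresponding variables. The pullback of that point along the specialization $\CA(\Sigma)\to\CA_0$ is not deep. So $p$ has a seed with empty zero set.
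\end{proof}

\begin{prop}\label{prop: split}
Let $B$ be connected and mutation-finite. Then $B$ is splittable, unless it comes from a closed orbifold or has type $X_7$ or $G_2^{(*,*)}$. In those cases $\det B=0$, and each point has a split seed or kills every mutable cluster variable.
\end{prop}

\begin{proof}
Matrices with $n\leq2$ and trees are acyclic. Orbifolds are covered by Proposition \ref{prop: splitorbifold} and Lemmas \ref{lemma: orbifold} and \ref{lemma: recursion}(3).

We show by induction that every diagram of the shape $(\lambda,w)$ with $\sum w_t\leq3$ is splittable. If some $\lambda_t\geq2$, that path ends in a leaf. Deleting the leaf or its neighbor leaves a smaller diagram of this shape, and possibly an isolated vertex, so Lemma \ref{lemma: recursion}(2) applies. If every $\lambda_t=1$, mutate at all the $a_t$. This gives $u\to a_t\to u'$ and $b_{uu'}=2-\sum w_t$, which is acyclic if $\sum w_t\leq2$. If $\sum w_t=3$, a further mutation at $u$ gives a tree.

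The quiver $X_6$ has a leaf attached to $z$. Deleting $z$ leaves an acyclic quiver. Deleting the leaf leaves the quiver of a surface with boundary, made of two annuli glued along $z$. So $X_6$ is splittable. This proves the first statement.

For the two remaining types we check the hypothesis of Lemma \ref{lemma: recursion}(3). The mutation class of $X_7$ consists of the quiver above and its mutation at $z$ \cite{DO}. Deleting a vertex other than $z$ from either gives type $X_6$. Deleting $z$ from the first gives an acyclic quiver. Deleting $z$ from the second gives the quiver with arrows $a_t\to a_t'$ and $a_s'\to a_t$ for $s\neq t$. It is connected, has six vertices and has determinant $16$, so it is splittable by the first statement.

In type $G_2^{(*,*)}$, a non-splittable deletion would come from a closed orbifold with three indices. Its diagram would be an oriented triangle with weights $4,4,4$. Let the deleted vertex $y$ be adjacent to the vertex $k$ of this triangle. By (S), $y$ forms an oriented triangle with each of the two arrows at $k$. This forces both $y\to k$ and $k\to y$, a contradiction.
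\end{proof}

\section{Deep points in finite mutation type}

\subsection{Unimodular zero sets}

We now prove the converse of Lemma \ref{lemma: obstruction}(2) in finite mutation type. For most exceptional types, the next lemma reduces it to the list \eqref{eq: dets}.

Suppose $I=Z\sqcup J$, with $Z$ independent and $|Z|=|J|$. Then
\begin{equation}\label{eq: halfdet}
|\det B|=|\det B_{Z,J}|\cdot|\det B_{J,Z}|=(\det B_{Z,J})^2\,\frac{\prod_{i\in Z}d_i}{\prod_{j\in J}d_j}.
\end{equation}

\begin{lemma}\label{lemma: minors}
Let $B$ be mutation-finite with all weights in $\{1,2,4\}$, and let $Z$ be independent. Then every non-zero minor of $B_Z$ is a power of $2$, up to sign.
\end{lemma}

\begin{proof}
Pass to the principal submatrix on the rows and columns of the minor. The minor factors over connected components. So we may assume that $B$ is connected, $I=Z\sqcup J$, and the minor is $\det B_{Z,J}\neq0$. If $n=2$ or $B$ is exceptional, then $\det B$ is a power of $2$ and the minor divides it, by \eqref{eq: dets} and \eqref{eq: halfdet}.

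For an orbifold, case (b) of Lemma \ref{lemma: orbifold}(3) holds. After dividing row $i$ by $r_i$, we have a square integer matrix whose columns have $1$-norm at most $2$. The determinant of any such matrix is $0$ or $\pm2^e$, by induction on its size. Indeed, if a column has a single non-zero entry, expand along it. If a column has two entries $\pm1$, clear one by adding or subtracting the row of the other, and then expand. The smaller matrix again has columns of norm at most $2$.
\end{proof}

\begin{prop}\label{prop: notdeep}
Let $\CA$ have finite mutation type. If $p$ has a split seed whose zero set $Z$ is unimodular, then $p$ is not deep.
\end{prop}

\begin{proof}
Take a counterexample with $n$ minimal, and then with $|Z|$ minimal. Then $Z\neq\emptyset$, $B$ is connected, and the seed is reduced. By Lemma \ref{lemma: pivot}, $Z$ has no pivot. By freezing, $Z$ is not unimodular in any proper principal submatrix containing it. By (U1), $|Z|\leq n/2$. If $n=2$, then (U1) and (U2) say that there is a pivot. So $n\geq3$.

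\medskip\noindent\emph{Orbifolds.}
By (U1), the rows of $B_Z$ are independent modulo $2$. So $r_i=1$ for all $i\in Z$, and case (b) of Lemma \ref{lemma: orbifold}(3) holds. Thus every column of $B_Z$ has norm at most $2$. The sum of the rows is non-zero modulo $2$, so some column has norm $1$. If $\Char\kk\neq2$, this is a pivot, since the non-zero entries of $B$ divide $4$.

If $\Char\kk=2$, the pending rows and columns of $B^\kk$ vanish. By (U2), $Z$ contains no pending index, and some non-pending column of $B_Z$ has odd sum. That column is a pivot.

\medskip\noindent\emph{The three $G$-types.}
Here $n\leq4$. If $|Z|=2$, then (U1) and \eqref{eq: halfdet} make $\det B$ a power of $3$, contrary to \eqref{eq: dets}. So $Z=\{i\}$. An edge of weight $1$ at $i$ would give a pivot, so the edges at $i$ have weight $3$ or $4$. Those of weight $4$ have entries $\pm2$.

By (U1), $i$ has an edge of weight $3$, say to $a$. It also has an edge of weight $4$, say to $j$. In characteristic $3$, this follows from (U2). In other characteristics it follows from (U1), because the absence of pivots forces the entries of weight $3$ in row $i$ to be $\pm3$.

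By (S), the vertices $i,j,a$ form an oriented triangle. Since $d_i=d_j$, we have $|b_{ia}b_{aj}|=3$. So mutation at $a$ changes $b_{ij}$ from $\pm2$ to $\mp1$, and makes $j$ a pivot. By Lemmas \ref{lemma: slide} and \ref{lemma: pivot}, $p$ is not deep.

\medskip\noindent\emph{The other exceptional types.}
If $\Char\kk\neq2$, use (U1) to choose $J$ with $|J|=|Z|$ and $\det B_{Z,J}$ odd. If $\Char\kk=2$, use (U2) to choose $J$ with $\det B^\kk_{Z,J}\neq0$. In the latter case the diagonal blocks are square, so $\det B_{Z,J}$ is odd and $\prod_Zd_i=\prod_Jd_j$.

In both cases $\det B_{Z,J}=\pm1$, by Lemma \ref{lemma: minors}. So $Z$ is unimodular in the principal submatrix on $Z\sqcup J$, and minimality gives $I=Z\sqcup J$. By \eqref{eq: halfdet},
\[ \det B=\prod_{i\in Z}d_i\Big/\prod_{j\in J}d_j. \]
Comparing with \eqref{eq: dets}, either $B$ has type $E_6$, $E_8$ or $F_4$, or else $B$ has type $F_4^{(*,*)}$ and $\Char\kk\neq2$.

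\medskip\noindent\emph{Types $E_6$, $E_8$ and $F_4$.}
These have no deep points at all. A seed whose diagram is the Dynkin tree is split, by Lemma \ref{lemma: recursion}(1). The tree has a perfect matching by edges of weight $1$. Let $Z'$ be any non-empty independent set, and let $J'$ be the set of its partners. There are fewer than $2|Z'|$ edges between $Z'$ and $J'$, so some element of $J'$ is a pivot for $Z'$. Since Lemma \ref{lemma: pivot} preserves the remaining rows and columns, it can be applied until the zero set is empty.

\medskip\noindent\emph{Type $F_4^{(*,*)}$, with $\Char\kk\neq2$.}
Two vertices $h,h'$ have one value of $d$, and the other four have the other value. The entry $b_{hh'}$ is odd in the diagram of Section \ref{section: classification}, and mutation at any of the other four vertices changes it by an even number. So $h$ and $h'$ are adjacent in every seed, and are not both in $Z$. As $\prod_Zd_i=4\prod_Jd_j$, it follows that
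\[ Z=\{1,2,3\},\qquad J=\{h,h',l\},\qquad d_h=d_{h'}=1,\qquad d_1=d_2=d_3=d_l=2. \]

Each column of $B_{Z,J}$ is primitive and is not a pivot, so it has at least two non-zero entries. Apply (S) to an element of $J$ together with its neighbors in $Z$. This shows that the non-zero entries of $B_{Z,J}$ are $\pm1$, and that the columns $h$ and $h'$ have exactly two each. The determinant is odd, so column $l$ has three.

Mutating at elements of $Z$, we may assume $l\to i$ for all $i\in Z$. Say $h$ is adjacent to $1$ and $2$. By (S), the subdiagram on $\{l,h,1,2\}$ has an oriented cycle, which forces $h\to l$. By (S) again, the triangles $\{l,h,1\}$ and $\{l,h,2\}$ are oriented. Thus
\[ (b_{ih})_{i\in Z}=(1,1,0),\qquad (b_{il})_{i\in Z}=(-1,-1,-1),\qquad b_{lh}=-1. \]
Mutation at $l$ turns column $h$ of $B_Z$ into $(0,0,-1)$. By Lemma \ref{lemma: slide}, the new seed is split with the same unimodular zero set. It has a pivot, contradicting minimality.
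\end{proof}

\subsection{Deep points}

\begin{thm}\label{thm: main}
Let $\CA$ be a cluster algebra of finite mutation type, with $B$ connected and $n\geq2$. Let $\kk$ be any field and $p\in V(\CA,\kk)$.
\begin{enumerate}
\item Either $p$ has a reduced split seed, or $p$ kills every mutable cluster variable and so is deep. The second case can occur only for closed orbifolds, $X_7$ and $G_2^{(*,*)}$.
\item Let $Z$ be the zero set of $p$ in any reduced split seed. Then $p$ is deep if and only if $Z$ is not unimodular over $\kk$.
\end{enumerate}
\end{thm}

\begin{proof}
Part (1) is Proposition \ref{prop: split}. Part (2) combines Lemma \ref{lemma: obstruction} and Proposition \ref{prop: notdeep}.
\end{proof}

The assumptions on $B$ lose nothing. A point is deep exactly when its restriction to some connected component is deep, and for $n=1$ this means that it kills $x_1$ and $x_1'$.

\begin{proof}[Proof of Theorem \ref{thm: mysterious}]
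The group $\Gamma_p$ is a direct sum over the components of $B$, so we may assume $B$ is connected. Suppose $\Gamma_p=0$. If $p$ had no split seed, Proposition \ref{prop: split} would give $\Gamma_p=\Gamma\neq0$. So $p$ has a reduced split seed. Its zero set satisfies (U1) by Lemma \ref{lemma: obstruction}(1), and hence (U2). By Proposition \ref{prop: notdeep}, $p$ is not deep.
\end{proof}

\begin{ex}\label{ex: B2}
In type $B_2$, with $x_1x_1'=1+x_2^2$ and $x_2x_2'=1+x_1$, let $p$ kill $x_1$ and $x_1'$. The set $Z=\{1\}$ satisfies (U1), so $\Gamma_p=0$. It fails (U2) exactly in characteristic $2$. So $p$ is deep exactly in that characteristic, in agreement with \cite{BM}.
\end{ex}

\begin{rem}
By Lemma \ref{lemma: chart}, a point with a split seed extends uniquely to $\CU$. So Theorem \ref{thm: main} also decides which points of $V(\CU,\kk)$ are deep. Theorem \ref{thm: mysterious} can fail for $\CU$, as the Markov example in \cite{CGSS} shows.
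\end{rem}

\section{Deep points of arbitrary marked surfaces}\label{section: surfaces}

Let $\Sigma$ be a connected marked surface as in \cite{FST}, with genus $g$, $b$ boundary components, $m$ boundary marked points and $q$ punctures. In particular, $\Sigma$ is not a sphere with $q\leq3$, an unpunctured monogon or digon, or a once-punctured monogon. Let $\MM$ be the set of all marked points, and let $\CA(\Sigma)$ be the cluster algebra with boundary coefficients.

\subsection{Tagged arcs}

The mutable cluster variables are the tagged arcs. If $b=0$ and $q=1$ only plain arcs occur, and we allow only plain tags in what follows. We use the following facts from \cite{FST,FT}.
\begin{itemize}
\item Lambda lengths embed $\CA(\Sigma)$ in the ring of functions on decorated Teichm\"uller space. The lambda length of a lobe is the product of its twins.
\item Notching an end of an arc at a puncture $v$ multiplies the arc by the length $h_v$ of the horocycle at $v$. A corner between sides $y,y'$ of an ideal triangle with third side $x$ contributes $x/yy'$ to $h_v$.
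\item Unless $b=0$ and $q=1$, switching all tags at $v$ is an automorphism of $\CA(\Sigma)$.
\item Rescaling the horocycle at $v$ gives a grading $\deg_v$, which counts plain ends minus notched ends at $v$. Every tagged arc at $v$ has non-zero degree.
\end{itemize}

Call $\chi\in H^1(\Sigma,\MM;\ZZ_2)$ \textbf{admissible} if it is non-zero and has value $1$ on every boundary arc. A \textbf{tagging} $\sigma$ is a choice of tag at each puncture. For a puncture $v$, an admissible class $\chi$ and a tagging $\sigma$, define subsets of $V(\CA(\Sigma),\kk)$ by
\begin{align*}
E_v&:=\{p\mid p\text{ kills every tagged arc at }v\},\\
D_{\chi,\sigma}&:=\{p\mid \text{for each tagged arc $\gamma$, $p(\gamma)\neq0$ iff $\gamma$ is tagged by $\sigma$ and $\chi(\gamma)=1$}\}.
\end{align*}

\subsection{Quadrangulations}

A \textbf{quadrangulation} is a compatible set $Q$ of untagged arcs, including the boundary arcs, which cuts $\Sigma$ into unpunctured quadrilaterals. It is a cell decomposition with vertex set $\MM$. So there is a unique class $\chi_Q\in H^1(\Sigma,\MM;\ZZ_2)$ with value $1$ on all of $Q$.

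\begin{lemma}\label{lemma: quadexist}
Every admissible class $\chi$ is $\chi_Q$ for some quadrangulation $Q$.
\end{lemma}

\begin{proof}
Let $Q$ be a maximal compatible set of arcs on which $\chi=1$. It is non-empty, so each piece of $\Sigma$ cut along $Q$ has boundary. The class $\chi$ is $1$ on the boundary arcs of a piece and $0$ on its other arcs. Hence any triangle in the piece with a boundary side has exactly two boundary sides. Take such a triangle and flip its third side. Each of the two new triangles has a boundary side, and therefore two. So the piece is a quadrilateral.
\end{proof}

Given $Q$, add a diagonal to each face. If two adjacent sides of a face are glued together, use the diagonal at the vertex between them. This gives a triangulation $T$ without lobes, in which the set $Z$ of diagonals is independent.

\begin{lemma}\label{lemma: quadpoints}
Tag $T$ by $\sigma$. Then $D_{\chi_Q,\sigma}$ is the set of points for which $T$ is a reduced split seed with zero set $Z$. It is isomorphic to the set of functions $Q\to\kk^\times$ satisfying $y_1y_3+y_2y_4=0$ for each face with consecutive sides $y_1,y_2,y_3,y_4$.
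\end{lemma}

\begin{proof}
We may assume $\sigma$ is plain. The second statement follows from the first and Lemma \ref{lemma: chart}. A point of $D_{\chi_Q,\sigma}$ is non-zero on $Q$. It kills the arcs of $Z$ and their flips, since each of these has $\chi_Q=0$ or is notched.

Conversely, suppose $T$ is reduced and split for $p$, with zero set $Z$. Then $p$ extends to $R$ and kills the lambda lengths of both diagonals of every face. Summing over the corners of faces at a puncture $v$, we see that $h_v\in R$ and $p(h_v)=0$. So $p$ kills every arc with a notched end.

Let $\gamma$ be a plain arc. A lift of $\gamma$ to the universal cover of $\Sigma$ minus its punctures lies in a polygon made of finitely many lifted faces. Through lambda lengths, $p$ pulls back to a point of the cluster algebra of this polygon. By Lemma \ref{lemma: chart}, that point is determined by its values on the sides and diagonals of the faces.

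Number the vertices of the polygon in cyclic order. Working one face at a time, choose non-zero vectors $u_i\in\kk^2$, on the first axis for odd $i$ and on the second for even $i$, so that $\det(u_i,u_j)$ is the value of $p$ on each side $ij$ with $i<j$. The relations $y_1y_3+y_2y_4=0$ make this possible. The determinants satisfy the Ptolemy relations and vanish on the diagonals of the faces, so they give the values on all arcs of the polygon. Thus $p(\gamma)\neq0$ exactly when the ends of the lift have opposite parity, that is, when $\chi_Q(\gamma)=1$.
\end{proof}

\subsection{Vanishing at punctures}

Let $\Sigma_v$ be $\Sigma$ with the puncture $v$ unmarked. If $\Sigma_v$ is an unpunctured digon or a once-punctured monogon, read $V(\CA(\Sigma_v),\kk)$ as $\kk^\times$ or $(\kk^\times)^2$, respectively. For closed $\Sigma$, the point $o$ killing every cluster variable, if it exists, is the \textbf{origin}.

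\begin{prop}\label{prop: Ev}
\begin{enumerate}
\item If $b>0$, then $E_v\simeq V(\CA(\Sigma_v),\kk)$.
\item If $b=0$ and $q=1$, then $E_v\subseteq\{o\}$.
\item If $b=0$ and $q\geq2$, then $E_v\smallsetminus\{o\}$ is covered by open sets $E_{v,a}$ indexed by the tagged arcs $a$ of $\Sigma_v$. Let $\Sigma_v\smallsetminus a$ be the surface cut along $a$, with new boundary arcs $a',a''$. Then $E_{v,a}$ is isomorphic to the hypersurface $a'+a''=0$ in $V(\CA(\Sigma_v\smallsetminus a),\kk)$.
\end{enumerate}
\end{prop}

\begin{proof}
Part (2) is clear. Suppose $a',a''$ are tagged or boundary arcs which bound a digon whose only puncture is $v$. Let $\CA'$ be the cluster algebra of the complement of the digon, with $a',a''$ adjoined and inverted. By Proposition \ref{prop: splitorbifold} and Corollary \ref{coro: AU}, the inclusions \eqref{eq: freeze} for freezing $a',a''$ are equalities. Hence
\[ \CA(\Sigma)[(a'a'')^{-1}]\simeq\CA'[x,x',y,y']/\langle xx'-a'-a'',\ yy'-a'-a''\rangle, \]
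where $x,x',y,y'$ are the tagged arcs in the digon. As $\deg_v$ vanishes on $\CA'$, every tagged arc at $v$ lies in $\langle x,x',y,y'\rangle$. On $E_v$ we have $p(a'')=-p(a')$. So $\{p\in E_v\mid p(a')\neq0\}$ is the hypersurface $a'+a''=0$ in $V(\CA',\kk)$.

For (1), take $a'$ to be a boundary arc, so that $\CA'=\CA(\Sigma_v)[(a')^{\pm1}]$. The two small cases follow directly from Lemma \ref{lemma: chart} and $(*)$.

For (3), let $a'$ be a tagged arc of $\Sigma$ representing $a$, and obtain $a''$ by pushing $a'$ across $v$. Any two representatives of $a$ are related by a sequence of such pushes, so $E_{v,a}:=\{p\in E_v\mid p(a')\neq0\}$ depends only on $a$. A point $p\in E_v\smallsetminus\{o\}$ is non-zero on some tagged arc away from $v$. If this does not represent a tagged arc of $\Sigma_v$, it is a loop enclosing only $v$ and one other puncture $w$. The digon relation then shows that $p$ is non-zero on a lobe around $w$, and so on an arc to $w$.
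\end{proof}

\begin{lemma}\label{lemma: noorigin}
Let $\Sigma$ be a sphere with an odd number $q$ of punctures. Then $4$ lies in the ideal of $\CA(\Sigma)$ generated by the cluster variables.
\end{lemma}

\begin{proof}
Fix a decorated hyperbolic structure, and join a base point to the punctures by disjoint rays. Lift the rays from a common point. They end at horocycles represented by vectors $u_1,\dots,u_q\in\mathbb{R}^2$, and $|\det(u_i,u_j)|$ is the lambda length of the arc formed by rays $i$ and $j$. The monodromies around the punctures lift to the unipotent matrices
\[ M_i:\xi\mapsto \xi\pm h_i\det(u_i,\xi)\,u_i. \]

We claim $M_1\cdots M_q=(-1)^q\,\mathrm{Id}$. The product is $\pm\mathrm{Id}$, so by continuity it suffices to check the double of an ideal polygon. Represent the reflections in its sides by the traceless involutions $S_i\in GL_2(\mathbb{R})$ given by the outward unit normals. Consecutive sides are asymptotic, so $\operatorname{tr}(S_iS_{i+1})=-2$ and $M_i=-S_iS_{i+1}$. The claim follows.

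Expanding the trace of the product gives
\[ -2=2+\sum_{r\geq2}\ \sum_{i_1<\dots<i_r}\pm\prod_{s\in\ZZ/r}h_{i_s}\,|\det(u_{i_s},u_{i_{s+1}})|. \]
Each factor is a tagged arc with one notched end. The signs are constant on decorated Teichm\"uller space, which is connected. So this is an identity in $\CA(\Sigma)$.
\end{proof}

\subsection{Deep points}

\begin{thm}\label{thm: surfaces}
Let $\kk$ be any field. The deep locus of $V(\CA(\Sigma),\kk)$ is
\[ \Big(\bigcup_v E_v\Big)\ \sqcup\ \bigsqcup_{\chi,\sigma}D_{\chi,\sigma}, \]
where the $E_v$ are described by Proposition \ref{prop: Ev}, and each $D_{\chi,\sigma}$ is open in the deep locus.
\begin{enumerate}
\item Let $b>0$. There are no admissible classes if $m$ is odd. If $m$ is even, there are $2^{2g+b+q-1}$, and each $D_{\chi,\sigma}$ is isomorphic to $(\kk^\times)^{2g+b+q+m-2}$.
\item Let $b=0$.
\begin{enumerate}
\item There are $2^{q-1}(4^g-1)$ admissible classes with non-zero image in $H^1(\Sigma;\ZZ_2)$. For these,
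\[ D_{\chi,\sigma}\simeq\{z\in\kk\mid z^2=(-1)^q\}\times(\kk^\times)^{2g+q-2}. \]
\item There are $2^{q-1}-1$ other admissible classes. For these, $D_{\chi,\sigma}\simeq(\kk^\times)^{2g+q-1}$ if $(-1)^q=1$ in $\kk$, and $D_{\chi,\sigma}$ is empty otherwise.
\item The origin exists if and only if $g>0$ or $(-1)^q=1$ in $\kk$.
\end{enumerate}
\end{enumerate}
\end{thm}

\begin{proof}
Every cluster has an arc at $v$, so the points of $E_v$ are deep. Every cluster contains either a pair of twins or the three sides of a triangle, so the points of $D_{\chi,\sigma}$ are deep.

Conversely, let $p$ be deep. The origin lies in every $E_v$. So by Proposition \ref{prop: splitorbifold} and Lemma \ref{lemma: recursion}(3), we may assume that $p$ has a split seed. Choose one with $|Z|$ minimal. It is reduced, $Z\neq\emptyset$, and there is no pivot. In case (a) of Lemma \ref{lemma: orbifold}(3), $Z$ contains all arcs of the seed at some puncture $v$. Then $(*)$, applied to $\deg_v$, shows that $p\in E_v$.

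Now suppose case (b) holds. If a triangle carries an index of $Z$, so does any adjacent triangle, since otherwise their common side would be a pivot. So every triangle carries exactly one. If the triangle has a lobe, the index is on that lobe, since otherwise its twins would be pivots. Mutate at the killed twin in each lobe. We obtain a reduced split seed without lobes, which is therefore tagged by a single $\sigma$, and each triangle has exactly one killed side. The remaining arcs form a quadrangulation $Q$, and $p\in D_{\chi_Q,\sigma}$ by Lemma \ref{lemma: quadpoints}.

A point which is non-zero on $Q$, tagged by $\sigma$, lies in no $E_v$, and can lie in $D_{\chi',\sigma'}$ only if $(\chi',\sigma')=(\chi_Q,\sigma)$. With Lemma \ref{lemma: quadexist}, this proves disjointness and openness.

Next we count classes. If $b>0$, then $H^1(\Sigma,\MM;\ZZ_2)$ has dimension $2g+b+q+m-2$. Restriction to the boundary arcs maps it onto the vectors of even weight in $\ZZ_2^m$, which gives the count in (1). If $b=0$, the counts follow from the exact sequence
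\[ 0\to\ZZ_2^{q-1}\to H^1(\Sigma,\MM;\ZZ_2)\to H^1(\Sigma;\ZZ_2)\to0. \]

Now write $\chi=\chi_Q$. By Euler's formula, $Q$ has $f=2g+b+q+\frac m2-2$ faces and $2f+\frac m2$ arcs. Glue the faces along a spanning tree of the dual graph, as in the polygonal dissections of \cite{BM}. This gives a polygon with $2f+2$ sides. Use the equations of Lemma \ref{lemma: quadpoints} to eliminate the $f-1$ arcs inside it. There remain $f+\frac m2+1$ variables and one equation: the alternating product of the sides of the polygon is $(-1)^f$.

If $b>0$, a boundary arc occurs exactly once in this product, which proves (1). If $b=0$, each variable occurs twice, so the product is $z^2$ for a Laurent monomial $z$ with exponents in $\{0,\pm1\}$. The monomial $z$ is trivial exactly when the gluing of the sides respects the alternating two-coloring of the vertices. This means that $Q$ is bipartite, or equivalently that $\chi$ has image $0$ in $H^1(\Sigma;\ZZ_2)$. Since $f\equiv q \bmod 2$, we obtain (2a) and (2b).

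For (2c), necessity is Lemma \ref{lemma: noorigin}. If the condition holds, then there is a point $p\in D_{\chi,\sigma}$ over $\overline\kk$ with $\sigma$ plain. Grade by $\deg=\sum_v\deg_v$. Every cluster variable not killed by $p$ has degree $2$, so $x\mapsto p(x)t^{\deg x}$ defines a homomorphism $\CA(\Sigma)\to\overline\kk[t]$. Setting $t=0$ gives the origin, which takes values in the prime field.
\end{proof}

\begin{coro}
Let $\kk$ be algebraically closed with $\Char\kk\neq2$, and let $\Sigma$ be closed, with $(g,q)\neq(0,4),(1,2)$. The number of irreducible components of the deep locus is
\[
\begin{cases}
2(4^g-1) & \text{if } q=1,\\
q+4^q(4^g-1) & \text{if $q\geq3$ is odd},\\
q+4^q(4^g-1)+2^q(2^{q-1}-1) & \text{if $q$ is even}.
\end{cases}
\]
\end{coro}

\begin{proof}
Each torus in Theorem \ref{thm: surfaces} is open in the deep locus, so its closure is a component. By the proof of (2c), the origin lies in one of these closures when it exists. It remains to show, for $q\geq2$, that each $E_v\smallsetminus\{o\}$ contributes exactly one further component.

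The only marked surface with at most two boundary arcs whose exchange matrix has a zero column is the once-punctured digon. As $(g,q)\neq(0,4)$, every exchange binomial of $\Sigma_v\smallsetminus a$ involves a mutable variable. It therefore remains non-zero when $a''=-a'$. So the charts of Lemma \ref{lemma: chart}, which cover $E_{v,a}$, meet it in irreducible sets, and adjacent cluster tori overlap in it. Hence $E_{v,a}$ is irreducible, and it meets $E_{v,c}$ for every tagged arc $c$ of the cut surface. If $q\geq3$, the tagged triangulations of $\Sigma_v$ are connected by flips, so $E_v\smallsetminus\{o\}$ is irreducible.

If $q=2$, let $w$ be the other puncture. The same argument applies to the plain arcs and to the notched arcs of $\Sigma_v$ separately. The two families of charts meet if $h_w$ is generically non-zero on $E_{v,a}$ for a plain $a$. In the notation of Proposition \ref{prop: Ev}, with $x,y$ plain, the digon contributes $(xy'+x'y)/a'a''$ to $h_w$, and this vanishes on $E_{v,a}$. Each other triangle, with sides $\alpha,\beta,\gamma$, contributes $(\alpha^2+\beta^2+\gamma^2)/\alpha\beta\gamma$. Since $g\geq2$, no two triangles of $\Sigma_v$ have the same three sides. So these terms do not cancel when $a''=-a'$.

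In all cases, a general point of $E_v\smallsetminus\{o\}$ is non-zero on both a plain and a notched arc at every other puncture. So it lies in no other $E_w$, and in the closure of no $D_{\chi,\sigma}$.
\end{proof}

\begin{ex}
Take $\kk=\mathbb{C}$. For the once-punctured torus we recover the six deep lines of the Markov cluster algebra \cite{BM}. The deep locus of the once-punctured surface of genus $2$ consists of thirty $3$-dimensional tori and the origin. That of the five-punctured sphere has five components, each of dimension $6$, and no point lies on all five.
\end{ex}

\end{document}
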